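# The real homotopy theory of Souriau's differential forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Souriau's de Rham functor is an equivalence between connected diffeological spaces, up to de Rham equivalence, and cohomologically connected real commutative differential graded algebras, up to quasi-isomorphism. No nilpotence or finite type hypothesis is needed. We also determine all the ways in which the de Rham theorem can fail in diffeology. The comparison map to singular cohomology is bijective in degree 0 and injective in degree 1, and there is no other constraint, even at the level of cochain algebras. This too is an equivalence of homotopy theories. The only size restriction is the exclusion of measurable cardinals, and we show that it is necessary for the first equivalence.

## 1. Introduction

A *cdga* is a non-negatively graded commutative differential algebra over $\mathbb R$. A diffeological space $X$ has two natural cdgas. One is Souriau's algebra of differential forms $\Omega(X)$. The other is the algebra $A_{DR}(SX)$ of simplicial forms on the smooth singular complex, which computes $H^*(X;\mathbb R)$. Kuribayashi's *factor map* [K1]
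$$\alpha_X:\Omega(X)\longrightarrow A_{DR}(SX)$$
compares them. It need not be a quasi-isomorphism. For the irrational torus $T_\theta=\mathbb R/(\mathbb Z+\theta\mathbb Z)$, it induces an inclusion $\mathbb R\to\mathbb R^2$ on $H^1$.

In [K3], Kuribayashi seeks a rational or real homotopy theory "in which we may develop the diffeological de Rham calculus". The theory built there depends only on $SX$. It identifies $T_\theta$ with the 2-torus, and it models Souriau's forms only when $\alpha_X$ is a quasi-isomorphism. Here we determine the homotopy theory of Souriau's forms themselves, and its relation to that of $SX$.

### Previous results

- **Algebraic models.** Kuribayashi [K3] transports the equivalences of Sullivan and Bousfield–Gugenheim [Su, BG] and of Gómez-Tato–Halperin–Tanré [GHT] to diffeology. Both require finite type. For simplicial realizations this is unavoidable: a minimal algebra models its realization only if its cohomology has finite type [Zh]. Other geometric models of cdgas use simplicial spaces with continuous cohomology [BS] or algebraic stacks [To].
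- **The de Rham problem.** Hector [He, Problème D] asked when the de Rham theorem holds for $\Omega(X)$. It holds for finite-dimensional smooth CW complexes and parametrized stratifolds, and $H^1(\alpha_X)$ is always injective [K1]. Obstructions are studied in [IZ2, K2, Mi].
- **Realization.** The Chevalley–Eilenberg algebra of every finite-dimensional Lie algebra is $\Omega(G/H)$ for a dense subgroup $H$ of a Lie group $G$. This is due to Clark–Ziegler [CZ], who credit an independent computation to Kihara. For sheaves that are not diffeological spaces, Freed–Hopkins [FH] and Navarro–Sancho [NS] computed the forms on finite products $\Omega^{p_1}\times\dots\times\Omega^{p_k}$ with $p_i\ge1$.

### New results

**Size convention.** Except in Theorem D, all sets have cardinality less than the first measurable cardinal, if one exists. That cardinal is strongly inaccessible, so all our constructions respect the convention.

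Consider categories with a distinguished class of maps, called equivalences. A functor preserving equivalences is an *equivalence of homotopy theories* if there is such a functor in the opposite direction, with both composites joined to the identities by finite zigzags of natural equivalences. It then induces an equivalence of the localized categories, and also of the localized $\infty$-categories.

A smooth map $f$ is a *weak equivalence* if $Sf$ is one, and a *de Rham equivalence* if $\Omega(f)$ is a quasi-isomorphism.

**Theorem A.**

1. *Every Sullivan algebra is isomorphic to $\Omega(X)$ for some connected diffeological space $X$.*
2. *The functor $\Omega$ is a contravariant equivalence of homotopy theories from connected diffeological spaces, with de Rham equivalences, to cdgas with $H^0=\mathbb R$, with quasi-isomorphisms.*

A *triple* $(K,A,\varphi)$ consists of a connected simplicial set $K$, a cdga $A$, and a cdga map $\varphi:A\to A_{DR}(K)$. It is *admissible* if $H^0(\varphi)$ is bijective and $H^1(\varphi)$ is injective. A morphism to $(K',A',\varphi')$ is a pair $k:K\to K'$, $a:A'\to A$ with $\varphi a=k^*\varphi'$. It is an equivalence if $k$ is a weak equivalence and $a$ is a quasi-isomorphism.

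**Theorem B.** *The functor $\Phi(X)=(SX,\Omega(X),\alpha_X)$ is an equivalence of homotopy theories from connected diffeological spaces, with the maps that are both weak and de Rham equivalences, to admissible triples. In particular, a triple is equivalent to the factor map of a diffeological space if and only if it is admissible.*

For example, $\Phi(T_\theta)$ remembers the line spanned by $(1,\theta)$ in $\operatorname{Hom}(\mathbb Z^2,\mathbb R)$, and hence $\theta$ modulo $GL_2(\mathbb Z)$. Above degree one, homotopy type and forms are independent:

**Corollary.** *Let $K$ be any connected simplicial set and $M$ any minimal Sullivan algebra with $M^1=0$. There is a diffeological space $X$ with $SX\simeq K$ and $\Omega(X)\cong M$.*

Next we give the analogue for Souriau's forms of the main equivalence of [K3]. A map of pointed connected spaces is a *fibrewise de Rham equivalence* if it induces an isomorphism on $\pi_1$ and a de Rham equivalence of universal coverings.

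Let $\mathcal E$ be the following category. An object is a group $\pi$ acting on a cdga $A$ with $H^0(A)=\mathbb R$ and $H^1(A)=0$, together with an augmentation $A\to\mathbb R$ that need not be invariant. A morphism is a homomorphism $\pi\to\pi'$ with an equivariant augmented map $A'\to A$. It is an equivalence if these are an isomorphism and a quasi-isomorphism, respectively.

**Theorem C.** *The functor $\Psi(X)=(\pi_1X,\Omega(\widetilde X))$ is an equivalence of homotopy theories from pointed connected diffeological spaces, with fibrewise de Rham equivalences, to $\mathcal E$.*

**Theorem D.** *Theorem A(2) holds without the size convention if and only if there is no measurable cardinal.*

All realizing spaces can be chosen Hausdorff in the D-topology and covered by smoothly contractible open sets. They are in general infinite-dimensional and are not manifolds. To my knowledge, Theorems A–C are new even for simply connected objects of finite type.

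Section 3 shows how to change the homotopy type of a presheaf, and how to replace a presheaf by a diffeological space, without changing its forms. Sections 4–6 compute the forms on the sheaf represented by a Sullivan algebra and on its coverings. Section 7 proves the theorems.

## 2. Preliminaries

A *presheaf* is a presheaf of sets on the spaces $U=\mathbb R^n$ and smooth maps. We identify a diffeological space with its presheaf of plots; see [IZ1] for diffeology. The *points* of $F$ are the elements of $F(\mathbb R^0)$, and a section $s\in F(U)$ has a value $s(u)$ at each $u\in U$.

A $q$-form on $F$ is a natural transformation $\omega:F\to\Omega^q$. The forms make up a cdga $\Omega(F)$.

Put $\mathbb A^n=\{x\in\mathbb R^{n+1}:\sum x_i=1\}$ and $(SF)_n=F(\mathbb A^n)$. For diffeological spaces, $SF$ is naturally weakly equivalent to the singular complex used in [K3], by [Ki, Theorem 1.1]. Connectedness and $\pi_1$ of $F$ refer to $SF$. We set $A_{DR}(K)=\operatorname{Hom}(K,\Omega(\mathbb A^\bullet))$, whose cohomology is naturally $H^*(K;\mathbb R)$ [K1]. The factor map is $\alpha(\omega)(\sigma)=\omega(\sigma)$.

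A *smooth homotopy* is a map $F\times\mathbb R\to F'$. It induces a simplicial homotopy on $S$ and, by integration over $[0,1]$, a cochain homotopy on $\Omega$.

**Lemma 2.1** (cf. [K1]). *If $F$ is a connected presheaf, then $\Phi(F)$ is admissible.*

*Proof.* A closed 0-form is a function on points that is constant along each section, so it is constant. Suppose $\omega$ is a closed 1-form and $\alpha(\omega)=d\beta$. Let $b$ be the restriction of $\beta$ to vertices. Restricting $s\in F(U)$ to the line through $u$ and $u'$ gives
$$b(s(u'))-b(s(u))=\int_u^{u'}\omega(s).$$
Hence $b\in\Omega^0(F)$ and $db=\omega$. ∎

A *Sullivan algebra* is a cdga $\Lambda V$ that is free on a well-ordered family $(v_i)_{i\in I}$ of elements of positive degree, with $dv_i\in\Lambda(v_j:j<i)$. It is *minimal* if $d$ is decomposable.

We use the following standard facts [BG; FHT, §14], none of which requires finite type.

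- Cdgas form a cofibrantly generated model category whose fibrations are the surjections. We fix a functorial cofibrant replacement $QA\to A$.
- Sullivan algebras are cofibrant, and every cdga with $H^0=\mathbb R$ has a minimal Sullivan model.
- A quasi-isomorphism of cofibrant cdgas is a homotopy equivalence, with homotopies of the form $A\to B\otimes\Lambda(t,dt)$.
- Pushout along a relative Sullivan algebra preserves quasi-isomorphisms.

For a cdga $A$, define the sheaf
$$\operatorname{Spec}A:\ U\longmapsto\operatorname{Hom}_{\rm cdga}(A,\Omega(U)).$$
This construction goes back to Sullivan; see also [FSS]. There are natural bijections
$$\operatorname{Hom}(F,\operatorname{Spec}A)=\operatorname{Hom}(A,\Omega(F)),\qquad \operatorname{Hom}(K,S\operatorname{Spec}A)=\operatorname{Hom}(A,A_{DR}(K)).$$
Since $\operatorname{Spec}(B\otimes\Lambda(t,dt))=\operatorname{Spec}B\times\mathbb R$, the functor $\operatorname{Spec}$ turns homotopies into smooth homotopies.

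## 3. Two constructions that preserve forms

Let $p:Y\to E$ be a map of presheaves and let $e\in E(U)$. A *staircase over $e$* is a section $H\in Y(U\times\mathbb R)$ lying over $\mathrm{pr}_U^*e$ such that $t\mapsto H_t:=H|_{U\times t}$ is locally constant on a dense open subset of $\mathbb R$. It *joins* $H_0$ and $H_1$.

Call $p$ a *staircase map* if every section of $E$ lifts, and any two lifts are joined by a finite chain of staircases. This property is stable under base change.

**Lemma 3.1.** *A staircase map induces an isomorphism $\Omega(E)\to\Omega(Y)$.*

*Proof.* Let $\omega\in\Omega(Y)$ and let $H$ be a staircase. The form $\omega(H_t)=\omega(H)|_{U\times t}$ depends smoothly on $t$, and its $t$-derivative vanishes on a dense set. So it is constant. Thus $\omega$ is constant on the fibres of each surjection $Y(U)\to E(U)$, and descends uniquely. ∎

### Changing the homotopy type

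For a Kan fibration $p:K\to SE$, define a presheaf over $E$ by
$$E[K](U)=\{(e,k):e\in E(U),\ k:SU\to K,\ pk=Se\}.$$
This is a set-valued version of the pullback that defines differential cohomology [HS, FSS]. A map $F\to E[K]$ is a map $F\to E$ together with a lift $SF\to K$. In particular there is an evaluation map $\mathrm{ev}:S(E[K])\to K$ over $SE$.

A map $C\to E$ is a *covering* if, for every $e\in E(U)$ and $u\in U$, each lift of $e(u)$ extends uniquely to a lift of $e$.

**Proposition 3.2.**

1. *The map $\mathrm{ev}$ is a trivial Kan fibration.*
2. *The functors $C\mapsto SC$ and $L\mapsto E[L]$ are inverse equivalences between coverings of $E$ and coverings of $SE$.*
3. *Factor $p$ as $K\to L\to SE$, where $L$ is the covering formed by the components of the fibres. Then $E[K]\to E[L]$ is a staircase map.*

*Proof.* (1) Let $W\subset S\mathbb A^n$ be the union of the singular complexes of the $n+1$ coordinate hyperplanes. Regard $\Delta^n$ as the subcomplex generated by the identity of $\mathbb A^n$. Then $W\cap\Delta^n=\partial\Delta^n$.

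The inclusion $\partial\Delta^n\to W$ is a weak equivalence. Indeed, both sides are unions of $n+1$ subcomplexes, and corresponding intersections are both contractible or both empty. Therefore $W\cup\Delta^n\to S\mathbb A^n$ is a trivial cofibration.

A lifting problem for $\mathrm{ev}$ against $\partial\Delta^n\to\Delta^n$ consists of a section $e\in E(\mathbb A^n)$ and a lift of $Se$ to $K$ over $W\cup\Delta^n$. This lift extends to $S\mathbb A^n$ because $p$ is a fibration.

(2) Clearly $SC\to SE$ is a covering. Since $SU$ is contractible, $E[L]\to E$ is a covering too. The maps $C\to E[SC]$ and $S(E[L])\to L$ are maps of coverings that are bijective on points, so they are isomorphisms.

(3) The map $K\to L$ is a Kan fibration with connected fibres. Fix $(e,l)\in E[L](U)$, and let $P$ be the Kan complex of lifts of $l:SU\to L$ to $K$. Since $SU$ is contractible, $P$ is equivalent to a fibre of $K\to L$. So it is nonempty and connected.

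Let $k_0,k_1$ be vertices of $P$. Send the vertex $t$ of $S\mathbb R$ to $k_0$ if $t\le\frac12$, and to $k_1$ otherwise. This map from the 0-skeleton is homotopic to a constant map, so it extends to $S\mathbb R\to P$ by homotopy extension. Its adjoint $S(U\times\mathbb R)=SU\times S\mathbb R\to K$ is a staircase joining $k_0$ and $k_1$. ∎

By (2), pointed connected presheaves have functorial universal coverings.

**Lemma 3.3.** *If $v:E\to E'$ is a smooth homotopy equivalence and $C\to E'$ is a covering, then $v^*C\to C$ is a de Rham equivalence.*

*Proof.* First let $H$ be a smooth homotopy from the identity of $E'$ to a map $w$. Proposition 3.2(2) gives an isomorphism $H^*C\cong C\times\mathbb R$ extending the identity over $0$. So the composite $C\cong w^*C\to C$ is smoothly homotopic to the identity.

Now let $u$ be a homotopy inverse of $v$. In the sequence
$$v^*u^*v^*C\to u^*v^*C\to v^*C\to C,$$
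both composites of two consecutive arrows are de Rham equivalences. Hence all three arrows are. ∎

### Passing to diffeological spaces

The usual concretization collapses $\operatorname{Spec}\Lambda V$ to a point. We use instead a version of Milnor's join in which the barycentric coordinates are only required to be continuous.

**Proposition 3.4.** *For every sheaf $F$ there are a diffeological space $cF$ and a map $cF\to F$, natural in $F$, which is both a staircase map and a weak equivalence. The space $cF$ is Hausdorff and is covered by smoothly contractible open sets.*

*Proof.* Let $\mathcal N=\coprod_{n,\ s\in F(\mathbb R^n)}\mathbb R^n$. Write $j_s:\mathbb R^n\to\mathcal N$ for the inclusions and $\epsilon:\mathcal N\to F$ for the map with $\epsilon j_s=s$. Fix an uncountable set of *labels* $l$.

A point of $cF$ is a formal sum $\sum_l t_l\,[e_l]_l$. Here the $t_l$ are nonnegative, almost all zero, and have sum $1$. The point $e_l\in\mathcal N$ is specified only when $t_l>0$, and all specified $e_l$ have the same image in $F$.

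A map from a Euclidean open set $U$ to $cF$ is a plot if:

- the functions $t_l$ are continuous, and locally all but finitely many vanish;
- each $e_l$ is smooth on $U_l=\{t_l>0\}$;
- the sections $\epsilon e_l$ agree on the overlaps of the $U_l$.

These conditions define a diffeology, functorially in $F$. Gluing the $\epsilon e_l$ defines the map $cF\to F$. Every plot uses only countably many labels.

Let $\chi:\mathbb R\to[0,1]$ be the Cantor function. It is continuous and locally constant on a dense open set, with $\chi(0)=0$ and $\chi(1)=1$. A section $s\in F(\mathbb R^n)$ has the lift $[j_s]_l$ for every $l$. If $x$ is a lift of $s$ that does not use $l$, then
$$(u,t)\longmapsto(1-\chi(t))\,x(u)+\chi(t)\,[j_s(u)]_l\tag{3.1}$$
is a staircase joining $x$ and $[j_s]_l$. Any two lifts have a common unused label, so $cF\to F$ is a staircase map.

To prove that it is a weak equivalence, it suffices to show that $P=S(cF)\times_{SF}\Delta^n$ is weakly contractible for every simplex $s:\Delta^n\to SF$. (This criterion follows by induction over skeleta and the gluing lemma.)

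Let $P_l\subset P$ consist of the simplices not using $l$. Every finite subcomplex of $P$ lies in some $P_l$. Formula (3.1), with $t$ given by the affine map $\mathbb A^m\to\mathbb A^1=\mathbb R$ associated with an $m$-simplex of $\Delta^1$, defines a homotopy $P_l\times\Delta^1\to P$. It runs from the inclusion to a map that factors through the section $[j_s]_l:\Delta^n\to P$. Thus $P$ is weakly contractible.

The functions $t_l$ are continuous for the D-topology, and $e_l$ is continuous on the open set $\{t_l>0\}$. Together they separate points, so $cF$ is Hausdorff. The open sets $\{t_l>0,\ e_l\in j_s(\mathbb R^n)\}$ cover $cF$. Each deforms onto a copy of $\mathbb R^n$ by $(x,t)\mapsto(1-\chi(t))x+\chi(t)[e_l(x)]_l$. ∎

**Corollary 3.5.** *For each class of equivalences in Theorems A, B and C, the inclusion of (pointed) connected diffeological spaces into (pointed) connected presheaves is an equivalence of homotopy theories.*

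*Proof.* Let $aF$ be the sheafification of $F$, and consider the natural zigzag
$$F\longrightarrow aF\longleftarrow caF.$$
The first map is a weak equivalence by [Pa, §4]. It induces an isomorphism on forms because $\Omega^q$ is a sheaf. The second map has both properties by Proposition 3.4 and Lemma 3.1.

The induced maps of universal coverings are base changes of these maps. They also induce isomorphisms on forms, because sheafification preserves pullbacks and staircase maps are stable under base change. A fixed label provides $caF$ with a natural base point. Hence $ca$ is the required inverse. ∎

## 4. Smooth functions on $\mathbb R^I$

A map $\mathbb R^n\to\mathbb R^I$ is *smooth* if its components are. A function on $\mathbb R^I$ is *smooth* if its composites with all such maps are. Each polynomial involves only finitely many variables. For $J\subset I$ we regard $\mathbb R^J$ as a subspace of $\mathbb R^I$, and write $\mathbb R^{(J)}$ for its finitely supported vectors.

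A family of smooth functions is *locally finite* if, after composition with any smooth map $\mathbb R^n\to\mathbb R^I$, all but finitely many members vanish on any given compact set.

If $J$ is countable, every convergent sequence in $\mathbb R^J$ has a subsequence of the form $\gamma(1/n)$ for a smooth curve $\gamma$ [KM, 2.8]. Hence smooth functions on $\mathbb R^J$ are continuous. It also follows that:

> $(*)$ If $a_1,a_2,\dots$ is a locally finite family and $J$ is countable, there is no convergent sequence $x_n\in\mathbb R^J$ with $a_n(x_n)\ne0$ for all $n$.

The next lemma collects variants of classical results of Banach–Steinhaus, Mackey–Ulam and Mazur.

**Lemma 4.1.**

1. *A pointwise bounded set of polynomials on $\mathbb R^I$ involves only finitely many variables altogether.*
2. *A smooth multilinear form on $\mathbb R^{I_1}\times\dots\times\mathbb R^{I_k}$ is a polynomial.*
3. *A smooth function on $\mathbb R^I$ depends on only countably many coordinates.*

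*Proof.* (1) It suffices to treat a countable set of polynomials, so we may assume $I$ countable. By Baire's theorem, they are uniformly bounded on a nonempty open set $O\times\mathbb R^{I\setminus J}$ with $J$ finite. They therefore involve only variables in $J$.

(2) A smooth linear functional is bounded [KM, 2.11]. The Mackey–Ulam theorem [Kö, §28.8] says that every bounded linear functional on $\mathbb R^I$ is continuous, provided $I$ carries no countably complete nonprincipal ultrafilter. This proviso is our size convention. Continuous functionals have finite support, which settles $k=1$.

For a $k$-linear form $b$, each $b_i=b(e_i,-)$ is a polynomial by induction. By the linear case, $b(y,-)=\sum_i y_ib_i$, and only finitely many $b_i$ are nonzero at each point. By Baire's theorem, any countable set of nonzero polynomials has a point at which none vanishes. So only finitely many $b_i$ are nonzero.

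(3) Let $a$ be smooth. By (2), its directional derivatives are finite sums $Da(x)y=\sum_i\partial_ia(x)y_i$. By (1), the family $(\partial_ia)$ is locally finite.

We first show that *a nonzero smooth function is nonzero at some finitely supported point*. Suppose $a(x)\ne0$. Local finiteness gives countable sets $\varnothing=J_0\subset J_1\subset\cdots$ such that $\partial_ia$ vanishes on $\mathbb Rx+\mathbb R^{(J_n)}$ for $i\notin J_{n+1}$. Put $J=\bigcup J_n$. By continuity, $\partial_ia$ vanishes on $\mathbb Rx+\mathbb R^J$ for $i\notin J$. Hence $a$ is constant on the segment from $x$ to its truncation $x_J$. By continuity on $\mathbb R^J$, it is nonzero at a finite truncation of $x_J$.

Now suppose uncountably many $\partial_ia$ are nonzero. Choose finitely supported $x^i$ with $\partial_ia(x^i)\neq0$. By the $\Delta$-system lemma, there are uncountably many indices for which the supports meet pairwise in one finite set $R$. Among them choose distinct $i_n$ such that $x^{i_n}|_R$ converges. Then $x^{i_n}$ converges in a countable subproduct, contradicting $(*)$. So only countably many $\partial_ia$ are nonzero, and $a$ depends only on the corresponding coordinates. ∎

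## 5. Forms on the spectrum of a Sullivan algebra

Let $M=\Lambda V$ be a Sullivan algebra, let $F=\operatorname{Spec}M$, and let $C\to F$ be a covering. Note that $F$ has exactly one point.

**Proposition 5.1.** *For every $\omega\in\Omega^q(C)$ there is a unique function $p\mapsto\omega_p$ from the points of $C$ to $M^q$ with the following property. If $s\in C(U)$ lies over $f:M\to\Omega(U)$, then*
$$\omega(s)_u=f(\omega_{s(u)})_u\qquad\text{for all }u\in U.\tag{5.1}$$
*Moreover, the coefficients of $u\mapsto\omega_{s(u)}$ in the monomial basis of $M^q$ are smooth, and all but finitely many vanish on any given compact set.*

*Proof.* The case $q=0$ is immediate, so assume $q\ge1$.

**Step 1: coordinates on $F(\mathbb R^q)$.** We use a Kuranishi-type parametrization, familiar from the integration of $L_\infty$-algebras [Hen]. Let $h$ be the radial homotopy operator on $\Omega(\mathbb R^q)$. It satisfies $dh+hd=1$ in positive degrees and commutes with linear pullbacks. Also, $h\beta$ vanishes at $0$ for every $\beta$.

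Let $Z=\prod_{i}\Omega^{|v_i|}_{\rm closed}(\mathbb R^q)$. For $z\in Z$, define $f_z$ by the transfinite recursion
$$f_z(v_i)=z_i+hf_z(dv_i).$$
Inductively $f_z(dv_i)$ is closed, so $df_z(v_i)=f_z(dv_i)$. The map $z\mapsto f_z$ is a bijection $Z\to F(\mathbb R^q)$, with inverse given by $z_i=f(v_i)-hf(dv_i)$. It commutes with linear pullbacks, and $f_z(v_i)_0=(z_i)_0$.

For a point $p$ of $C$, let $s_{p,z}$ be the lift of $f_z$ with value $p$ at $0$. Put
$$w_p(z)=\omega(s_{p,z})_0(e_1,\dots,e_q).$$
For every linear endomorphism $a$ of $\mathbb R^q$, naturality gives
$$w_p(a^*z)=\det(a)\,w_p(z).\tag{5.2}$$

**Step 2: smoothness.** Let $T=\mathbb R^m$, and let $s\in C(T)$ lie over $g\in F(T)$. Let $z(t)\in Z$ be a smooth family, meaning that each $z_i(t)$ has coefficients smooth on $T\times\mathbb R^q$. We claim that $t\mapsto w_{s(t)}(z(t))$ is smooth.

Let $\tilde h$ be the homotopy operator of the radial contraction of $T\times\mathbb R^q$ onto $T\times 0$. Thus $d\tilde h+\tilde hd=1-\mathrm{pr}^*\iota^*$ and $\iota^*\tilde h=0$, where $\iota$ is the zero section. View $z_i(t)$ as a form $\tilde z_i$ on $T\times\mathbb R^q$, and define recursively
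$$\tilde f(v_i)=\mathrm{pr}^*g(v_i)+d\tilde h\tilde z_i+\tilde h\tilde f(dv_i).$$
Induction shows that $\tilde f$ commutes with $d$, restricts to $g$ on $T\times0$, and restricts to $f_{z(t)}$ on $t\times\mathbb R^q$. Its lift $\tilde s$ extending $s$ therefore restricts to $s_{s(t),z(t)}$ on $t\times\mathbb R^q$. So $w_{s(t)}(z(t))$ is a coefficient of the smooth form $\omega(\tilde s)$ along $T\times0$.

**Step 3: polarization.** Fix $p$ and write $w=w_p$. By Step 2, the expression
$$D^k(y_1,\dots,y_k)=\partial_{t_1}\cdots\partial_{t_k}\big|_{t=0}\,w\Big(\sum t_jy_j\Big)$$
is a symmetric multilinear form on $Z$, and it is smooth on smooth families. By (5.2), applying $a^*$ to all its arguments multiplies it by $\det a$.

Let $\lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_q)$. For $B\subset\{1,\dots,q\}$ write $\lambda_B=\prod_{j\in B}\lambda_j$, and similarly $x_B$ and $dx_B$. Taylor expansion to first order in each $\lambda_j$ gives
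$$\lambda^*z=\sum_{B\ne\varnothing}\lambda_Bz^B+\sum_j\lambda_j^2r_j(\lambda),$$
with $z^B\in Z$ and smooth families $r_j$ in $Z$. Each $z_i^B$ is a closed linear combination of the forms $x_{B\setminus R}\,dx_R$ with $R\subset B$ and $|R|=|v_i|$.

The function $(\lambda,\mu)\mapsto w(\sum\lambda_Bz^B+\sum\mu_jr_j(\lambda))$ is smooth. By Hadamard's lemma, $w(\lambda^*z)$ and $w(\sum\lambda_Bz^B)$ therefore agree modulo $(\lambda_1^2,\dots,\lambda_q^2)$. Applying $\partial_{\lambda_1}\cdots\partial_{\lambda_q}|_0$ to (5.2) yields
$$w(z)=\sum_{\{B_1,\dots,B_k\}}D^k(z^{B_1},\dots,z^{B_k}),\tag{5.3}$$
where the sum runs over the partitions of $\{1,\dots,q\}$.

**Step 4: antisymmetrization.** A permutation of the coordinates in $B_j$ fixes the other arguments of the corresponding term of (5.3). So we may replace each $z^{B_j}$ by its normalized antisymmetrization over those permutations.

The antisymmetrization of $x_{B\setminus R}\,dx_R$ is zero if $|B\setminus R|\ge2$. If $|B\setminus R|=1$, it is a multiple of the contraction of $dx_B$ with the Euler field. That contraction is not closed, whereas antisymmetrization preserves closedness. Consequently the antisymmetrization of $z^B_i$ vanishes unless $|v_i|=|B|$. In that case it equals $z_{i,B}\,dx_B$, where $z_{i,B}$ is the coefficient of $dx_B$ in $(z_i)_0$.

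Lemma 4.1(2) now shows that $w(z)$ is a finite linear combination of monomials $z_{i_1,B_1}\cdots z_{i_k,B_k}$, where the $B_j$ partition $\{1,\dots,q\}$. By (5.2),
$$w(z)=\frac1{q!}\sum_{\sigma\in\Sigma_q}\operatorname{sgn}(\sigma)\,w(\sigma^*z).$$
This averaging turns each monomial into a constant multiple of $(z_{i_1}\wedge\dots\wedge z_{i_k})_0(e_1,\dots,e_q)$. Hence there is an $\omega_p\in M^q$ with
$$w_p(z)=f_z(\omega_p)_0(e_1,\dots,e_q)\qquad\text{for all }z.$$
Pulling back along affine maps $\mathbb R^q\to U$ gives (5.1).

**Step 5: uniqueness and regularity.** For $m\in M^q$ and a family $y=(y_i)$ of constant forms, let $\hat m(y)$ be the coefficient of $dx_1\cdots dx_q$ after substituting $y_i$ for $v_i$. This is a polynomial in the coordinates $y_{i,B}$.

If $m=v_{i_1}\cdots v_{i_k}$ is a nonzero monomial, then $\hat m\ne0$. To see this, partition $\{1,\dots,q\}$ into blocks $B_j$ of size $|v_{i_j}|$ and take $y_i=\sum_{j:\,i_j=i}dx_{B_j}$. Distinct basis monomials give polynomials of distinct multidegrees in the $y_i$. So $m\mapsto\hat m$ is injective, which proves uniqueness. Moreover, $v_i$ occurs in $m$ exactly when some $y_{i,B}$ occurs in $\hat m$.

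By Step 2, $u\mapsto\hat\omega_{s(u)}(y)$ is smooth for every $y$. By Lemma 4.1(1), the elements $\omega_{s(u)}$, for $u$ in a compact set, lie in a finite-dimensional subspace of $M^q$. The functionals $m\mapsto\hat m(y)$ span the dual of that subspace. This proves the last assertion. ∎

Taking $C=F$ gives the following result. For finitely generated contractible $M$, it is the theorem of [FH, NS].

**Corollary 5.2.** *For every Sullivan algebra $M$, the map $M\to\Omega(\operatorname{Spec}M)$ is an isomorphism.*

## 6. A Nomizu theorem for Sullivan algebras

The next theorem explains why injectivity in degree one is the only constraint in Theorem B.

**Theorem 6.1.** *Let $A$ be a cofibrant cdga with $H^0(A)=\mathbb R$.*

1. *The sheaf $\operatorname{Spec}A$ is connected, and is simply connected if $H^1(A)=0$. The map $A\to\Omega(\operatorname{Spec}A)$ is a quasi-isomorphism.*
2. *Let $C\to\operatorname{Spec}A$ be a connected covering. If $A\to\Omega(C)$ is injective on $H^1$, then it is a quasi-isomorphism.*

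We need a finite-dimensional lemma. For lattices, its second assertion is Nomizu's theorem [No].

**Lemma 6.2.** *Let $N$ be a simply connected nilpotent Lie group. Let $\Gamma\subset N$ be a subgroup on which no nonzero continuous homomorphism $N\to\mathbb R$ vanishes. Then $N=\Gamma D$ for a compact set $D$, and the inclusion of left-invariant forms $\Lambda\mathfrak n^*\to\Omega(N)^\Gamma$ is a quasi-isomorphism.*

*Proof.* We use induction on $\dim N$, the case of dimension zero being trivial. Let $k$ be the nilpotency class. The $k$-fold group commutator is the exponential of the $k$-fold bracket of logarithms. This bracket is a nonzero multilinear map on $\mathfrak n/[\mathfrak n,\mathfrak n]$ with central values, and $\log\Gamma$ spans that quotient. So $\Gamma$ contains $\exp\xi$ for some central $\xi\neq0$.

The image $\Gamma'$ of $\Gamma$ in $N'=N/\exp\mathbb R\xi$ satisfies the hypothesis. Lift a compact set for $\Gamma'$ to a compact set $D'\subset N$, and take $D=\exp([0,1]\xi)D'$.

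The flow of $\xi$ acts with period one on $\Omega(N)^\Gamma=C^\infty(N)^\Gamma\otimes\Lambda\mathfrak n^*$. Averaging over it is a projection, and by Cartan's formula this projection is cochain homotopic to the identity. Its image is
$$C^\infty(N')^{\Gamma'}\otimes\Lambda\mathfrak n^*=\Omega(N')^{\Gamma'}\otimes_{\Lambda\mathfrak n'^*}\Lambda\mathfrak n^*.$$
Since $\Lambda\mathfrak n'^*\to\Lambda\mathfrak n^*$ is a relative Sullivan algebra, induction shows that $\Lambda\mathfrak n^*$ includes quasi-isomorphically into this image. ∎

*Proof of Theorem 6.1.* Choose a homotopy equivalence $A\to M$ with $M=\Lambda V$ minimal. It induces a smooth homotopy equivalence $F=\operatorname{Spec}M\to\operatorname{Spec}A$. The complex $SF$ has one vertex. If $H^1(A)=0$, then $V^1=0$ and $SF$ has only one 1-simplex. Together with Corollary 5.2, this proves (1).

For (2), Lemma 3.3 allows us to assume that $A=M$.

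**Step 1: the coverings of $F$.** By minimality, $\Lambda V^1$ is a sub-cdga. Let $I_1$ index the generators of degree one. Call a finite set $J\subset I_1$ *closed* if $\Lambda V_J=\Lambda(v_i:i\in J)$ is a sub-cdga. By transfinite induction, every index lies in a closed set, and finite unions of closed sets are closed.

Each $\Lambda V_J$ is the algebra of left-invariant forms on a simply connected nilpotent Lie group $G_J$. In exponential coordinates $G_J=\mathbb R^J$, and the transition homomorphisms are coordinate projections. Put
$$G=\varprojlim G_J=\mathbb R^{I_1}.$$
A smooth map $g:U\to G$ gives a cdga map $g^*:\Lambda V^1\to\Omega(U)$. Define
$$\widetilde F(U)=\{(g,f):g:U\to G\text{ smooth},\ f\in F(U),\ f|_{\Lambda V^1}=g^*\}.$$

A Maurer–Cartan form on $U$ integrates to a map $U\to G_J$, uniquely up to left translation. So $\widetilde F\to F$ is a covering, and $G$ acts simply transitively on its points.

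By the Poincaré lemma, applied to the remaining generators in order, every smooth $g$ extends to a pair $(g,f)$. The extension is unique if $\dim U\le1$. Thus $S\widetilde F\to SG$ is bijective in dimensions 0 and 1 and surjective in dimension 2, so it induces an isomorphism of fundamental groupoids. Since $G$ is smoothly contractible, $\widetilde F$ is simply connected.

By Proposition 3.2(2), we have $C=\Gamma\backslash\widetilde F$ for a subgroup $\Gamma\subset G$. Then $\Omega^0(C)$ is the algebra of $\Gamma$-invariant smooth functions on $G$.

Let $\Gamma_J$ be the image of $\Gamma$ in $G_J$. Suppose a continuous homomorphism $\psi:G_J\to\mathbb R$ vanishes on $\Gamma_J$. Then $\psi\in\Omega^0(C)$, so the cocycle $d\psi\in V^1$ becomes exact on $C$. Injectivity on $H^1$ forces $\psi=0$. Therefore Lemma 6.2 applies to every $\Gamma_J\subset G_J$.

**Step 2: a locally finite family of $\Gamma$-invariant smooth functions on $G$ has only finitely many nonzero members.** Suppose instead that $a_1,a_2,\dots$ is such a family, and that $a_n(x_n)\ne0$ for all $n$. By Lemma 4.1(3), there are closed sets $J_1\subset J_2\subset\cdots$ such that all $a_n$ depend only on the coordinates in $J=\bigcup J_k$.

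Let $H_k$ be the closure of $\Gamma_{J_k}$. By Lemma 6.2, $H_k\backslash G_{J_k}$ is a compact manifold. After passing to a diagonal subsequence, the images of $x_n$ converge in each of these manifolds. The limits are closed cosets $X_k\subset G_{J_k}$. The projection $X_{k+1}\to X_k$ has dense image, because $H_{k+1}\to H_k$ does.

Choose $y_k\in X_k$ successively so that the $J_k$-coordinates of $y_{k+1}$ are within $2^{-k}$ of those of $y_k$. Their coordinatewise limit is a point $y\in\mathbb R^J$ whose projection lies in $X_k$ for every $k$.

Let $O_k\subset G_{J_k}$ be the open ball of radius $1/k$ about the projection of $y$. The set $H_kO_k=\Gamma_{J_k}O_k$ is the preimage of a neighbourhood of $X_k$ in $H_k\backslash G_{J_k}$. So it contains the projection of $x_n$ for all large $n$. We can therefore choose $n_1<n_2<\cdots$ and $\gamma_k\in\Gamma$ such that $\gamma_kx_{n_k}$ projects into $O_k$.

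The truncations of $\gamma_kx_{n_k}$ to $\mathbb R^J$ converge to $y$, and $a_{n_k}$ is nonzero at the $k$th of them. This contradicts $(*)$.

**Step 3: the forms on $C$.** Let $\omega\in\Omega^q(C)$. Every smooth map to $G$ extends to a section of $\widetilde F$. So, by Proposition 5.1, the coefficients of $p\mapsto\omega_p$ form a locally finite family of $\Gamma$-invariant smooth functions on $G$. Step 2 and the uniqueness in Proposition 5.1 give
$$\Omega(C)=\Omega^0(C)\otimes M.$$

In particular, for $a\in\Omega^0(C)$ we have $da=\sum_{i\in J}a_iv_i$ for some finite closed $J$. Hence $a$ is constant along each straight line in a fibre of $G\to G_J$, and so $a\in C^\infty(G_J)^{\Gamma_J}$. It follows that $\Omega(C)$ is the directed union of the cdgas
$$C^\infty(G_J)^{\Gamma_J}\otimes M=\Omega(G_J)^{\Gamma_J}\otimes_{\Lambda V_J}M.$$
Since $\Lambda V_J\to M$ is a relative Sullivan algebra, Lemma 6.2 shows that $M$ includes quasi-isomorphically into each of them. Cohomology commutes with directed unions, which proves (2). ∎

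## 7. Proofs of the main theorems

By Corollary 3.5, we may work with presheaves in Theorems A–C. Applying $ca$ then gives diffeological spaces with the separation and contractibility properties stated in the introduction.

### Proof of Theorem A

For (1), take $X=c\operatorname{Spec}M$, and apply Corollary 5.2, Proposition 3.4 and Lemma 3.1.

For (2), the inverse functor is $A\mapsto\operatorname{Spec}QA$. Theorem 6.1(1) gives natural quasi-isomorphisms
$$A\longleftarrow QA\longrightarrow\Omega(\operatorname{Spec}QA).$$
In particular, this functor preserves equivalences. For a connected presheaf $F$, the map $Q\Omega(F)\to\Omega(F)$ is adjoint to a natural map $F\to\operatorname{Spec}Q\Omega(F)$. It is a de Rham equivalence by two-out-of-three. ∎

### Proof of Theorem B

By Lemma 2.1, $\Phi$ takes values in admissible triples.

Let $\tau=(K,A,\varphi)$ be admissible, and put $E=\operatorname{Spec}QA$. The composite $QA\to A\to A_{DR}(K)$ corresponds to a map $K\to SE$. Factor this map functorially as
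$$K\xrightarrow{\ \sim\ }K'\twoheadrightarrow SE,$$
a weak equivalence followed by a Kan fibration. Let $\varphi':QA\to A_{DR}(K')$ correspond to the fibration. Define
$$\mathcal R(\tau)=E[K'].$$
Evaluation and the projection to $E$ give natural morphisms of triples
$$\tau\longrightarrow(K',QA,\varphi')\longleftarrow\Phi\mathcal R(\tau).\tag{7.1}$$

The first morphism is an equivalence, so $H^1(\varphi')$ is injective. The simplicial component of the second is a weak equivalence by Proposition 3.2(1). Its algebraic component $QA\to\Omega(E[K'])$ is injective on $H^1$, because its composite with the factor map is $\mathrm{ev}^*\varphi'$.

By Proposition 3.2(3) and Lemma 3.1, we have $\Omega(E[K'])=\Omega(C)$ for a covering $C\to E$. This covering is connected because $K'$ is. Theorem 6.1(2) shows that $QA\to\Omega(C)$ is a quasi-isomorphism. Thus (7.1) consists of equivalences, and consequently $\mathcal R$ preserves equivalences.

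If $\tau=\Phi(F)$, the canonical map $F\to E$ and its lift $SF=K\to K'$ define a natural map $\eta:F\to\mathcal R\Phi(F)$. The composite of $\Phi(\eta)$ with the second arrow of (7.1) is the first arrow. So $\eta$ is both a weak equivalence and a de Rham equivalence. ∎

### Proof of the Corollary

Put $E=\operatorname{Spec}M$. Factor the constant map $K\to SE$ as a weak equivalence followed by a Kan fibration $K'\to SE$. Since $SE$ is simply connected and $K'$ is connected, the fibres are connected. Proposition 3.2, Lemma 3.1 and Corollary 5.2 give $S(E[K'])\simeq K$ and $\Omega(E[K'])\cong M$. Take $X=ca(E[K'])$. ∎

### Proof of Theorem C

For a group $\pi$, let $E\pi$ be the set $\pi$ with the coarse diffeology, in which every map is a plot. The group acts freely on each set $E\pi(U)$. Any two plots are joined by a homotopy that jumps at $t=\frac12$. So $E\pi$ is smoothly contractible, and each projection $F\times E\pi\to F$ is a staircase map.

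For $(\pi,A)\in\mathcal E$, functoriality makes $\pi$ act on $QA$. Form the objectwise quotient
$$\mathcal R'(\pi,A)=\pi\backslash(\operatorname{Spec}QA\times E\pi),$$
pointed by the augmentation and $1\in\pi$.

The quotient map is a covering, because the action on sections is free. Its source is simply connected by Theorem 6.1(1). Hence
$$\Psi\mathcal R'(\pi,A)\cong(\pi,\Omega(\operatorname{Spec}QA))$$
naturally. The equivariant augmented quasi-isomorphisms $A\leftarrow QA\to\Omega(\operatorname{Spec}QA)$ join $\Psi\mathcal R'$ to the identity. They also show that $\mathcal R'$ preserves equivalences.

Conversely, let $F$ be pointed and connected, with $\pi=\pi_1F$. Lemma 2.1, applied to $\widetilde F$, shows that $\Psi(F)\in\mathcal E$. The natural map $\widetilde F\to\operatorname{Spec}Q\Omega(\widetilde F)$ is equivariant, and it is a de Rham equivalence by the proof of Theorem A. We obtain natural fibrewise de Rham equivalences
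$$F\longleftarrow\pi\backslash(\widetilde F\times E\pi)\longrightarrow\mathcal R'\Psi(F).\qquad∎$$

### Proof of Theorem D

If there is no measurable cardinal, the size convention is vacuous. Otherwise, let $\mu$ be a countably complete nonprincipal ultrafilter on a set $I$. Every function from $I$ to a set of cardinality at most $2^{\aleph_0}$ is constant on a member of $\mu$.

Given $q$-forms $(\omega_i)_{i\in I}$ on a diffeological space $X$, define $(\lim_\mu\omega_i)(s)$ to be the value taken by $\omega_i(s)$ for $\mu$-almost every $i$. This defines a natural cochain map $\Omega(X)^I\to\Omega(X)$, and hence a natural operation
$$\lim\nolimits_\mu:H^1(\Omega(X))^I\to H^1(\Omega(X)).$$
Every zigzag of smooth maps and inverted de Rham equivalences respects this operation.

Let $X=\bigoplus_I\mathbb R/\mathbb Z$, whose plots are locally smooth maps into finite subtori. The coordinate forms $\theta_i$ have linearly independent classes. Each plot is annihilated by all but countably many of them, so $\lim_\mu[\theta_i]=0$.

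Choose a minimal model $\Lambda V\to\Omega(X)$, so that $H^1(\Omega(X))\subset V^1$. Let $\theta$ be the standard form on the circle. Choose a linear map $V^1\to\mathbb R\theta$ that sends every $[\theta_i]$ to $\theta$. It extends to a cdga map $\Lambda V\to\Omega(S^1)$, since $\Omega^{\ge2}(S^1)=0$.

We obtain a morphism $\Omega(X)\to\Omega(S^1)$ in the homotopy category of cdgas. It does not respect $\lim_\mu$, because the constant family $[\theta]$ has limit $[\theta]\ne0$. So $\Omega$ is not full on the localized category. ∎
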